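\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\N}{\mathbb N}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\numberwithin{equation}{section}

\begin{document}

\title{Bounds for syzygies by counting monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Aschenbrenner's theorem that the syzygies of $n$
polynomials of degree at most $d$ in $N$ variables over a Pr\"ufer domain are
generated in a degree bounded in terms of $N$, $d$ and $n$. The proof uses
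only Dickson's Lemma, linear algebra and localization. A further counting
argument gives an explicit doubly exponential bound, which does not depend
on $n$.
\end{abstract}

\maketitle

\section*{Introduction}

This note is about degree bounds for the solutions of a homogeneous linear
equation in a polynomial ring whose coefficient ring need not be Noetherian.
Our purpose is to give an elementary proof of the following theorem of
Aschenbrenner \cite[Theorem~A and Section~3]{Asch-Bounds}.

\begin{theoremA}
For all $N,d,n\in\N$ there is a number $\beta=\beta(N,d,n)\in\N$ for which the
following holds. Let $R$ be a Pr\"ufer domain, or more generally a
semihereditary ring, and let $f_1,\dots,f_n\in R[X]=R[X_1,\dots,X_N]$ have
degree at most $d$. Then the $R[X]$-module of all $y\in R[X]^n$ with
\begin{equation}\tag{1}\label{Eq}
f_1y_1+\cdots+f_ny_n=0
\end{equation}
has a finite set of generators of degree at most $\beta$.
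\end{theoremA}

The case of a field goes back to Hermann \cite{Hermann}, and almost Dedekind
domains were treated in \cite{Asch-Ideal}. The proof of the general case in
\cite{Asch-Bounds} passes to an infinite direct product of coefficient rings
and applies to it Vasconcelos' theorem that polynomial rings over
semihereditary rings are coherent. That theorem is substantial: the account in
\cite[Chapter~7]{Glaz} relies on the work of Raynaud and Gruson \cite{RG}. We
use neither Hermann's theorem nor Vasconcelos' theorem, and both come out as
consequences.

The idea is to treat the syzygies and the ideal together. Suppose that $R$ is a
valuation ring, homogenize the $f_j$, and work over the fraction field. The
Hilbert function of the module of syzygies depends on the $f_j$, and so does
that of the ideal they generate. But these are the kernel and the image of one
map, so the Hilbert function of their \emph{direct sum} depends only on $N$,
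$d$ and $n$. Only finitely many monomial modules have this Hilbert function.
Hence there are only finitely many possibilities for the leading monomials of
the direct sum, whatever $R$ and the $f_j$ may be. If leading monomials are
taken modulo the maximal ideal of $R$, they control generators over $R$ itself,
and the theorem follows.

In \cite[Section~3, Example~(5)]{Asch-Bounds} it is asked whether the bounds
for semihereditary rings can be taken doubly exponential, both for the
generators and for the coefficients needed to express a given solution. Since
our $\beta$ is a purely combinatorial quantity, it can be estimated directly.

\begin{theoremB}
Theorem~A holds with
$$\beta=(N+d+1)^{(2N+2)^{N+1}}.$$
Moreover, the generators can be chosen so that every solution $y$ of \eqref{Eq}
is a linear combination of them with coefficients of degree at most $\deg y$.
\end{theoremB}

For $N,d\geq 1$ this bound is of the form $(2d)^{2^{O(N\log(N+1))}}$. Doubly
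exponential growth is unavoidable even for fields \cite{BS}. We know of no
earlier explicit bound valid for all Pr\"ufer domains and all $N$.

The ingredients of the proof have a history. For a single valuation ring,
finite generation can be obtained by homogenizing and passing to the residue
field; see \cite[Tag~053E]{Stacks}. Lombardi, Quitt\'e and Yengui \cite{LQY}
compute syzygies over a valuation ring for $N=1$ by means of echelon forms, and
Lemma~\ref{Echelon} is a version of their echelon form lemma. Bounds for $N=1$
are in \cite{DMY}. Ducos, Valibouze and Yengui \cite{DVY} give an algorithm for
all $N$, which stops when Hilbert series over the fraction field and the
residue field agree. Chan and Maclagan \cite[Section~3]{CM} use the same kind
of leading monomials, together with Hilbert functions, to carry Dub\'e's degree
bound \cite{Dube} over to Gr\"obner bases of homogeneous ideals over fields
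with a real valuation. These last two papers are the closest to our argument.
Lemma~\ref{Finite} is a module version of a result of Maclagan
\cite[Corollary~2.2]{Maclagan}, whose finiteness theorem Haiman and Sturmfels
\cite{HS} used to bound degrees in flat families of ideals. Over fields, two
Hilbert functions with known sum (those of an ideal and its quotient) appear in
\cite{Dube}, and a known Hilbert function serves as a stopping rule in
\cite{Traverso}. What we add is the application of these ideas to the sum of
kernel and image, which makes a prior bound over fields unnecessary.

\subsection*{Organization of the paper}
Section~\ref{Preliminaries-Section} contains two lemmas, one on monomials and
one on linear algebra over a valuation ring. Theorem~A is deduced from them in
Section~\ref{Homogeneous-Section}. Section~\ref{Explicit-Section}, which is not
needed for Theorem~A, proves Theorem~B. The results of \cite{Asch-Bounds} on
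inhomogeneous equations and on definability are not treated here.

\section{Preliminaries}\label{Preliminaries-Section}

Throughout, $N,d,n\in\N=\{0,1,2,\dots\}$ are fixed.

\subsection*{Rings and polynomials}
Rings are commutative with $1$. Valuation rings are domains, and fields count
as valuation rings. A ring is {\bf semihereditary} if its finitely generated
ideals are projective; the Pr\"ufer domains are the semihereditary domains. We
use the standard fact that the localizations of a semihereditary ring at its
maximal ideals are valuation rings \cite[Corollary~4.2.19]{Glaz}. Degree means
total degree, and the degree of a tuple of polynomials is the largest degree of
a component.

\subsection*{Monomials}
Let $P$ be the set of {\bf monomials}
$$X^\nu e_j=X_0^{\nu_0}\cdots X_N^{\nu_N}e_j
\qquad(\nu\in\N^{N+1},\ 0\leq j\leq n).$$
We give each $X_i$ degree $1$, the symbol $e_0$ degree $0$, and $e_1,\dots,e_n$
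degree $d$. For $Q\subseteq P$ we let $Q_t$ be the finite set of elements of
$Q$ of degree $t$.

An {\bf upset} is a subset $U$ of $P$ closed under multiplication by
$X_0,\dots,X_N$. It is {\bf generated in degree $\leq s$} if each of its
elements is a multiple of an element of $U$ of degree at most $s$. Dickson's
Lemma \cite{Dickson} says that every subset of $\N^{N+1}$ has only finitely many
minimal elements for the componentwise order. So every upset is generated in
degree $\leq s$ for some $s$. We call an upset $U$ {\bf admissible} if
$$\abs{P_t\setminus U_t}=\binom{N+t}{N}\qquad\text{for all $t\in\N$.}$$

\begin{lemma}\label{Finite}
There are only finitely many admissible upsets. In particular, there is
$\beta=\beta(N,d,n)$ such that all of them are generated in degree $\leq\beta$.
\end{lemma}
\begin{proof}
Suppose there are infinitely many. Each $P_t$ is finite, so by the pigeonhole
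principle we can successively choose $U_0\subseteq P_0$, $U_1\subseteq P_1$,
\dots\ such that for every $s$, infinitely many admissible upsets agree with
$U=\bigcup_tU_t$ in all degrees $\leq s$. Then $U$ is itself an admissible
upset, since each of the defining conditions involves at most two degrees.
Take $s$ such that $U$ is generated in degree $\leq s$. An admissible upset
which agrees with $U$ in degrees $\leq s$ contains $U$ and has the same size as
$U$ in each degree, so it equals $U$. This contradicts the choice of $U$.
\end{proof}

\subsection*{Echelon forms}
Let $V$ be a valuation ring with maximal ideal $\m$ and fraction field $K$, and
let $B$ be a finite totally ordered set. We say that $w\in K^B$ is {\bf monic
at $u\in B$} if
$$w\in V^B,\qquad w_u=1,\qquad w_{u'}\in\m\quad\text{for all $u'>u$.}$$
For a $K$-subspace $W$ of $K^B$, let $L(W)$ be the set of $u\in B$ at which
some vector of $W$ is monic.

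\begin{lemma}\label{Echelon}
For each $u\in L=L(W)$ let $w^{(u)}$ be any vector of $W$ which is monic at
$u$. Then the $w^{(u)}$ form a $K$-basis of $W$ and a $V$-basis of $W\cap V^B$.
In particular, $\abs{L}=\dim_KW$.
\end{lemma}
\begin{proof}
Given $0\neq w\in W$, let $u$ be the largest index at which the valuation of
$w_u$ is minimal. Then $w/w_u$ is monic at $u$, so $u\in L$ and $w_u\neq0$.
Hence the coordinate projection $\pi\colon W\to K^L$ is injective. Modulo $\m$,
the square matrix with rows $\pi(w^{(u)})$ is triangular with $1$'s on the
diagonal, so its determinant is a unit of $V$. Thus these rows form a $K$-basis
of $K^L$ and a $V$-basis of $V^L$. As $\pi$ is injective and maps $W\cap V^B$
into $V^L$, both claims follow.
\end{proof}

\section{Homogeneous Linear Equations}\label{Homogeneous-Section}

Let $R$ be a ring and let $f_1,\dots,f_n\in R[X]=R[X_1,\dots,X_N]$ have degree
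at most $d$. Write $M_t$ for the $R$-module of solutions of \eqref{Eq} of
degree at most $t$. Let $\beta\in\N$ be any number such that all admissible
upsets are generated in degree $\leq\beta$; one exists by Lemma~\ref{Finite}.
Theorem~A will follow from:

\begin{theorem}\label{Main}
If $R_\p$ is a valuation ring for every maximal ideal $\p$ of $R$, then
\begin{equation}\label{Step}
M_{t+1}=M_t+X_1M_t+\cdots+X_NM_t\qquad\text{for all $t\geq\beta$.}
\end{equation}
\end{theorem}
\begin{proof}
The module $M_t$ is the kernel of an $R$-linear map, so its formation commutes
with localization. An equality of $R$-submodules of $R[X]^n$ can be checked at
the maximal ideals of $R$. We may therefore assume that $R=V$ is a valuation
ring, with fraction field $K$.

Put $S=K[X_0,\dots,X_N]$ and $g_j=X_0^df_j(X_1/X_0,\dots,X_N/X_0)$, a form of
degree $d$. Grade the free module $F=Se_0\oplus\cdots\oplus Se_n$ so that $P_t$
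is a $K$-basis of $F_t$. The $S$-linear map
$$\phi\colon Se_1\oplus\cdots\oplus Se_n\to Se_0,\qquad e_j\mapsto g_je_0,$$
preserves degrees. Consider the graded submodule
$$W=\operatorname{im}\phi\oplus\ker\phi\subseteq F.$$
By the rank-nullity formula, $W_t$ has the same dimension as
$(Se_1\oplus\cdots\oplus Se_n)_t$. In other words,
\begin{equation}\label{Codim}
\dim_KF_t-\dim_KW_t=\dim_KS_t=\binom{N+t}{N}.
\end{equation}

Order the monomials $X^\nu e_j$ lexicographically by $(j,\nu)$. Multiplication
by $X_i$ preserves this order. So if $w\in F_t=K^{P_t}$ is monic at $u$, then
$X_iw$ is monic at $X_iu$. Hence $U=\bigcup_tL(W_t)$ is an upset. It is
admissible by \eqref{Codim} and Lemma~\ref{Echelon}, and so it is generated in
degree $\leq\beta$.

Let $W_t^\circ$ be the set of elements of $W_t$ with coefficients in $V$, and
let $t\geq\beta$. Every element of $U_{t+1}$ has the form $X_iu$ with
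$u\in U_t$, so some vector in $X_iW_t^\circ$ is monic at it. By
Lemma~\ref{Echelon} these vectors span $W_{t+1}^\circ$ over $V$. Thus
\begin{equation}\label{W-Step}
W_{t+1}^\circ=X_0W_t^\circ+X_1W_t^\circ+\cdots+X_NW_t^\circ
\qquad\text{for all $t\geq\beta$.}
\end{equation}
Now delete the $e_0$-component and set $X_0=1$. This maps $W^\circ_{t+d}$ into
$M_t$. The map is onto, since homogenizing the components of $y\in M_t$ to
degree $t$ gives an element of $\ker\phi$. Hence \eqref{W-Step}, with $t+d$ in
place of $t$, yields \eqref{Step}.
\end{proof}

We now prove Theorem~A. Let $R$ be semihereditary. By Theorem~\ref{Main} and
induction on $t$, the set $M_\beta$ generates the $R[X]$-module of all
solutions. It remains to see that $M_\beta$ is a finitely generated $R$-module.
It is cut out of a free $R$-module of finite rank by finitely many linear
forms, which we impose one at a time. The image of a linear form on a finitely
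generated $R$-module is a finitely generated ideal, hence projective. So the
kernel is a direct summand, and is again finitely generated. \qed

\begin{remarks}\
\begin{enumerate}
\item The same proof applies to a system of $m$ equations. Replace $Se_0$ by
$m$ copies of itself, and $\binom{N+t}{N}$ by $m\binom{N+t}{N}$.
\item The summand $\operatorname{im}\phi$ is present only to make the count
\eqref{Codim} work. Its elements with coefficients in $V$ need not be
$V[X_0,\dots,X_N]$-linear combinations of the $g_je_0$. So we obtain no bound
for ideal membership over $V$, in agreement with
\cite[Theorem~B]{Asch-Bounds}.
\end{enumerate}
\end{remarks}

\section{An Explicit Bound}\label{Explicit-Section}

In this section we make Lemma~\ref{Finite} quantitative.

\begin{prop}\label{Explicit}
If $N\geq1$, then every admissible upset is generated in degree
$\leq(N+d+1)^{(2N+2)^{N+1}}$.
\end{prop}

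Estimates of this kind are usually obtained from Dub\'e's cone decompositions
\cite{Dube}; for modules see \cite[Appendix~2]{CG} and \cite{Liang}. We use a
cruder decomposition into cones, which allows a short direct proof. Assume
$N\geq1$, fix an admissible upset $U$, and put $D=P\setminus U$.

\subsection*{Cells}
Let $q\in\N$. We partition $P$ into finitely many {\bf $q$-cells} by putting
$X^\nu e_j$ and $X^\mu e_j$ in the same cell when $\min(\nu_i,q)=\min(\mu_i,q)$
for all $i$. A cell $C$ has a unique {\bf corner} $c=X^\nu e_j$ with all
$\nu_i\leq q$. The variables $X_i$ with $\nu_i=q$ are called {\bf free}, and
their number is the {\bf dimension} of $C$. The elements of $C$ are the
products of $c$ with monomials in the free variables. Every corner has degree
less than
$$b=b(q)=(N+1)q+d+1.$$
So for $t\geq b$ the number $\abs{C_t}$ is a polynomial in $t$. It is $0$ if
$C$ has dimension $0$, and
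\begin{equation}\label{Cell}
\abs{C_t}=\binom{t-\deg c+k-1}{k-1}\qquad\text{if $C$ has dimension $k\geq1$.}
\end{equation}
A cell is {\bf mixed} if it meets both $U$ and $D$. A cell of dimension $0$ has
only one element, so it is not mixed.

\begin{lemma}\label{Mixed}
Let $1\leq k\leq N+1$, and suppose that all mixed $q$-cells have dimension at
most $k$. Put $s=N2^N(b+N)^N$ and $q'=b+s$. Then all mixed $q'$-cells have
dimension less than $k$.
\end{lemma}
\begin{proof}
Let $p(t)$ be the number of elements of $D_t$ lying in mixed $q$-cells. Then
$$p(t)=\binom{N+t}{N}-\sum_{C\subseteq D}\abs{C_t},$$
where the sum is over the $q$-cells contained in $D$. So $p(t)$ is given by a
polynomial for $t\geq b$, and $0\leq p(t)\leq(t+1)^N$.

A mixed cell $C$, with corner $c$ and of dimension $l\leq k$, contains some
$u\in U$. The products of $u$ with monomials in the free variables lie in
$U\cap C$. Hence for large $t$,
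$$\abs{D_t\cap C}\leq\binom{t-\deg c+l-1}{l-1}-\binom{t-\deg u+l-1}{l-1}
=O(t^{k-2}).$$
Therefore the polynomial $p$ has degree at most $k-2$, and is zero if $k=1$.
We claim that
\begin{equation}\label{Few}
p(q')<\binom{s+k-1}{k-1}.
\end{equation}
This is clear for $k=1$, so let $k\geq2$. For $0\leq i\leq k-2\leq N-1$, the
$i$th forward difference of $p$ satisfies
$\abs{\Delta^ip(b)}\leq2^i(b+N)^N$, and
$\binom{s}{i}\leq\binom{s+i}{i}\leq\binom{s+k-2}{k-2}$. By Newton's
interpolation formula,
\begin{align*}
p(b+s)=\sum_{i=0}^{k-2}\Delta^ip(b)\binom{s}{i}
&<\frac{s}{N}\binom{s+k-2}{k-2}\\
&\leq\frac{s+k-1}{k-1}\binom{s+k-2}{k-2}=\binom{s+k-1}{k-1}.
\end{align*}
This proves \eqref{Few}. By \eqref{Cell}, a $q$-cell of dimension $k$ has at
least $\binom{s+k-1}{k-1}$ elements of degree $q'$. So every mixed $q$-cell of
dimension $k$ contains an element of $U_{q'}$.

Suppose now that $C'$ is a mixed $q'$-cell of dimension at least $k$. Since
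$q'\geq q$, it lies in a $q$-cell $C$. Then $C$ is mixed, and the free
variables of $C'$ are free in $C$. So both cells have dimension $k$ and the
same free variables. Take $u\in C\cap U_{q'}$. A free variable has exponent at
most $q'$ in $u$ and at least $q'$ in each element of $C'$, and the exponents
of the other variables are constant on $C$. Thus $C'$ consists of multiples of
$u$, and $C'\subseteq U$, a contradiction.
\end{proof}

We now prove Proposition~\ref{Explicit}. Put $q_0=0$ and $q_{i+1}=q_i'$, in the
notation of the lemma. Applying the lemma with $k=N+1,N,\dots,1$ shows that no
$q_{N+1}$-cell is mixed. So $U$ is a union of such cells. It is generated by
their corners, which have degree less than $b(q_{N+1})$.

To estimate this number put $x_i=b(q_i)+N=(N+1)q_i+N+d+1$. For $x=x_i$ we have
$x\geq N+d+1\geq2$, and therefore
$$q_{i+1}+1\leq x+N2^Nx^N\leq x+(x-1)x^{2N}\leq x^{2N+1}.$$
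It follows that $x_{i+1}\leq x(q_{i+1}+1)\leq x_i^{2N+2}$. Since $x_0=N+d+1$,
we obtain
$$b(q_{N+1})\leq x_{N+1}\leq(N+d+1)^{(2N+2)^{N+1}},$$
as required. \qed

\medskip

Finally we prove Theorem~B. For $N\geq1$, Proposition~\ref{Explicit} allows us
to use the stated value of $\beta$ in Section~\ref{Homogeneous-Section}. For
$N=0$ we have $M_t=M_0$ for all $t$, so \eqref{Step} holds for every $\beta$.
As generators we take finitely many generators of the $R$-module $M_\beta$. A
solution of degree at most $\beta$ is a combination of them with constant
coefficients. By \eqref{Step} and induction, a solution of degree $t>\beta$ is
a combination of them with coefficients of degree at most $t-\beta$. \qed

\begin{remark}
For fields, bounds of the form $(2d)^{2^{O(N)}}$ are known (see
\cite{Asch-Ideal}). We have not tried to remove the additional factor
$\log(N+1)$ from our exponent. Any better estimate for admissible upsets
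improves Theorem~B for all semihereditary rings at once, by
Theorem~\ref{Main}.
\end{remark}

\end{document}
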